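\documentclass[runningheads]{llncs}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newenvironment{proofsketch}{\trivlist\item\emph{Sketch of Proof.}}{\endtrivlist}
\newenvironment{informaltheorem}{\trivlist\item\textbf{Theorem (Informal).}}{\endtrivlist}

\newcommand\E{\mathop{\mathbb E}}
\newcommand\I{\mathbb I}
\newcommand{\WEL}{\mathrm{WEL}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\VCG}{\mathrm{VCG}}
\newcommand{\REV}{\mathrm{REV}}

\title{A Short Proof of the Either-Or Guarantee for Distribution-Reporting Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Either-Or Guarantee}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Deng, Guan, Li, Wang and Zhang proved that, when $n$ buyers report their own value distributions, an ex-ante truthful mechanism can earn the smaller of a $\frac{1}{24(K+\log_2 n)}$ fraction of the optimal welfare and $2^K$ times the second-price revenue. We derive this theorem from one inequality that holds for every buyer, and improve the constant $24$ to $6$. The argument also covers their multi-unit extension. As a complement, we prove their two matching upper bounds, for general and for regular distributions, with a single construction that lowers the constants $64$ and $1382.4$ to $5$.
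\end{abstract}

\section{Introduction}

A seller who wants to maximize revenue needs to know how the buyers' values are distributed~\cite{Myerson}. If this knowledge comes from the buyers themselves, they may distort it. The distribution-reporting model of Tang and Zeng~\cite{TangZeng} captures the problem: each buyer announces a distribution before learning her value, and must then bid consistently with it.

Deng, Guan, Li, Wang and Zhang~\cite{DGLWZ} determined, up to constant factors, how much revenue a truthful mechanism can secure in this model. Their guarantee compares the revenue with the optimal welfare $\WEL$ and with the second-price revenue $\SPA$. This paper gives a simpler proof of it.

\subsection{Paper Overview}

\subsubsection{Most Relevant Related Work.}
The main theorem of~\cite{DGLWZ} concerns the \emph{Peer-Max mechanism}. This is a second-price auction in which each buyer is offered entry for a fee, equal to a random multiple $\alpha$ of the expected highest value of her rivals. In~\cite{DGLWZ}, half the probability of $\alpha$ sits on one large value, and the rest is spread over zero and a geometric grid. The analysis first asks whether some buyer supplies half of the welfare. If so, it treats three subcases. If not, it discards the small buyers and splits the remaining ones according to their second-price payments. We know of no other proof. We keep their mechanism and its incentive argument, and change the distribution of $\alpha$ and the revenue analysis.

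The shape of our distribution is not new. Micali and Valiant~\cite{MV} add to each VCG price a multiple $\alpha\le 1$ of the other bidders' optimal welfare, where $\alpha$ is either zero or log-uniform.\footnote{We describe their mechanism from memory. No result of~\cite{MV} is used below.} In combinatorial auctions without priors, this earns a logarithmic fraction of the welfare attainable without the strongest bidder. We use the same shape on a range that extends far above $1$.

\subsubsection{Summary of Main Results.}
Our main result is the guarantee of~\cite[Theorem~3]{DGLWZ}, with $6$ in place of $24$.

\begin{informaltheorem}
For all $n\ge2$ and $K\ge1$, some Peer-Max mechanism earns at least
\[
\min\Bigl\{\frac{\WEL}{6(K+\log_2 n)},\ 2^K\cdot\SPA\Bigr\}
\]
on every instance. The same bound holds for multiple units, with VCG in place of the second-price auction.
\end{informaltheorem}

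The second result is independent of the first. It implies both Theorem~4 of~\cite{DGLWZ} (constant $64$, $K\ge6$) and Theorem~5 of~\cite{DGLWZ} (regular distributions, constant $1382.4$, $K\ge8$).

\begin{informaltheorem}
For all $n\ge2$ and $K\ge3$, every ex-ante truthful and individually rational mechanism earns less than
\[
\min\Bigl\{\frac{5\cdot\WEL}{K+\log_2 n},\ 2^K\cdot\SPA\Bigr\}
\]
on some instance of regular distributions.
\end{informaltheorem}

The only outside fact that our proofs use is that truthful bidding is a dominant strategy in the second-price and VCG auctions.

\subsubsection{Outline of Technical Approach.}
The proof in~\cite{DGLWZ} looks for one grid point that approximates a buyer's utility within a factor of two, and it has to sort out the buyers for whom no such point exists. We instead add up \emph{all} the fees that a buyer accepts. Under the density $1/\alpha$, this total is the length of an interval. Unless the buyer accepts every fee, the length is at least her utility minus the lowest fee. The lowest fees of all buyers together amount to at most half the welfare, so we never need to distinguish large buyers from small ones. Finally, raising the top of the range from about $2^K$ to $(n2^K)^2$ costs only a constant factor in the normalization. This removes the need for a heavy atom at the top.

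For the upper bound, we follow~\cite{DGLWZ} in giving each buyer a private random scale. We also add a common constant to all values. The constant bounds $\SPA$ from below on every instance, so one construction serves all $n$ and $K$.

\subsection{Further Related Literature}
Either-or benchmarks were introduced by Guruganesh, Mehta, Wang and Wang~\cite{GMWW} for prior-independent auctions. Logarithmic price lotteries are a standard tool in robust and online pricing; see, for example, \cite{GPT,SJTB}. Averaging over equal-revenue inputs to limit the revenue of truthful auctions is a technique from the work of Goldberg, Hartline, Karlin, Saks and Wright~\cite{GHKSW}.

\section{Model and Preliminary}

\subsection{Distribution-reporting mechanism design}
We use the model of~\cite{DGLWZ}. One item is sold to $n\ge2$ buyers with independent values $v_i\sim F_i$. The distribution $F_i$ is private and belongs to a public class $\mathcal F_i$. The profile $\bm F$ is called an \emph{instance}. Let $\mathcal A$ be the class of distributions on $[0,\infty)$ with finite mean. Finite means are needed for utilities to be defined, and are implicit in~\cite{DGLWZ}. A distribution with density $f$ is \emph{regular} if $v-(1-F(v))/f(v)$ is non-decreasing on its support.

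We describe $F_i$ by its non-increasing quantile function $v_i(\cdot)$, so that $v_i(q_i)\sim F_i$ when $q_i$ is uniform on $[0,1]$. Before $q_i$ is drawn, buyer $i$ reports a distribution $B_i\in\mathcal F_i$, with quantile function $b_i(\cdot)$. She later bids $b_i(q_i)$.\footnote{She could also be allowed any other bidding rule whose bids have distribution $B_i$. Theorem~\ref{thm:ic} holds for all such rules, and Theorem~\ref{thm:upper} uses only the rule above.}

\begin{definition}
A distribution-reporting mechanism $M$ specifies allocations $x_i(\bm b;\bm B)\ge0$ and expected payments $p_i(\bm B)$. The ex-ante utility of buyer $i$ is
\[
U_i(\bm B;F_i)=\E_{q_i,\ \bm b_{-i}\sim\bm B_{-i}}\bigl[v_i(q_i)\,x_i(b_i(q_i),\bm b_{-i};\bm B)\bigr]-p_i(\bm B).
\]
We call $M$ \emph{valid} if it has the following three properties.
\begin{itemize}
\item \emph{Feasibility:} $\sum_i x_i(\bm b;\bm B)\le1$ always.
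\item \emph{Ex-ante incentive compatibility (IC):} for all $F_i$ and $\bm B_{-i}$, the report $B_i=F_i$ maximizes $U_i$.
\item \emph{Ex-ante individual rationality (IR):} $U_i(\bm F;F_i)\ge0$ for all $\bm F$ and $i$.
\end{itemize}
\end{definition}

\subsection{Performance measurement}
The revenue of a valid mechanism is $\REV(M,\bm F)=\sum_i p_i(\bm F)$. The benchmarks $\WEL(\bm F)$ and $\SPA(\bm F)$ are the expected highest and second-highest values. We drop the argument $\bm F$ when it is clear.

Fix a tie-breaking rule for the second-price auction. Under truthful bidding, let $w_i$ be the expected value that buyer $i$ receives in this auction, and let $s_i$ be her expected payment. Put $u_i=w_i-s_i$ and $r_i=\E[\max_{j\ne i}v_j]$. Then
\begin{equation}\label{eq:facts}
0\le s_i\le w_i,\qquad \sum_{i}w_i=\WEL,\qquad \SPA\le r_i\le\WEL.
\end{equation}
Each relation holds before taking expectations. The winner has the highest value and pays at most that value, and $\max_{j\ne i}v_j$ is either the highest or the second-highest value.

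\section{Main Results: Single Item Setting}\label{sec:main}

\subsection{Threshold-Augmented Mechanisms}
The Peer-Max mechanism is a mixture of second-price auctions with entry fees, which are called thresholds in~\cite{DGLWZ}.

\begin{definition}[\cite{DGLWZ}]\label{def:pm}
Let $D$ be a distribution on $[0,\infty)$ with bounded support. The Peer-Max mechanism $PM_D$ computes $s_i,u_i,r_i$ from the reported distributions, draws $\alpha\sim D$, and runs the second-price auction on all $n$ bids. If $\alpha r_i\le u_i$, buyer $i$ is \emph{admitted}: she keeps her allocation and pays $s_i+\alpha r_i$. Otherwise she receives nothing and pays nothing.
\end{definition}

The next statement is due to~\cite{DGLWZ}. We include its proof for completeness.

\begin{theorem}\label{thm:ic}
Every Peer-Max mechanism is valid.
\end{theorem}
\begin{proof}
Withholding allocations preserves feasibility. Fix $\alpha$ and $\bm B_{-i}$. This fixes the fee $\alpha r_i$, whatever buyer $i$ reports. Let $u$ be her expected second-price utility when she bids her true value against $\bm B_{-i}$. No other way of bidding gives her more than $u$ in that auction. Hence any report gives her at most $u-\alpha r_i$ if she is admitted, and $0$ if she is not. The truthful report has $u_i=u$ and gives her exactly $\max\{u-\alpha r_i,0\}$, which is optimal and nonnegative. Averaging over $\alpha$ gives IC and IR.\qed
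\end{proof}

\subsection{Lower bound}

\begin{theorem}[Main theorem]\label{thm:main}
For every $n\ge2$ and every real $K\ge1$, there is a distribution $D$ such that, for all $\bm F\in\mathcal A^n$,
\[
\REV(PM_D,\bm F)\ \ge\ \min\Bigl\{\frac{\WEL(\bm F)}{6(K+\log_2 n)},\ 2^K\cdot\SPA(\bm F)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Put $Z=n2^K\ge4$ and $N=1+3\ln Z$. Let $D$ have mass $1/N$ at $0$ and density $1/(N\alpha)$ on $[1/Z,Z^2]$. Its total mass is $(1+\ln Z^3)/N=1$.

Buyer $i$ pays $s_i$ when $\alpha=0$, and she pays at least $\alpha r_i$ whenever $\alpha r_i\le u_i$. Her expected payment $p_i\ge0$ therefore satisfies
\begin{align}
Np_i&\ \ge\ s_i+\int_{1/Z}^{Z^2}\alpha r_i\,\I[\alpha r_i\le u_i]\,\frac{d\alpha}{\alpha}\notag\\
&\ \ge\ s_i+\min\{u_i,\,Z^2r_i\}-r_i/Z\notag\\
&\ \ge\ \min\bigl\{\,w_i-\WEL/Z,\ \ (Z^2-1/Z)\,\SPA\,\bigr\}.\label{eq:key}
\end{align}
The second line holds because the integral is the length of $[r_i/Z,Z^2r_i]\cap[0,u_i]$. The third uses $s_i+u_i=w_i$ and~\eqref{eq:facts}.

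If the minimum in~\eqref{eq:key} is its second term for some buyer, then that buyer alone gives $N\cdot\REV\ge(Z^2-1/Z)\,\SPA$. Otherwise, summing over the buyers gives $N\cdot\REV\ge(1-n/Z)\,\WEL\ge\WEL/2$.

It remains to check the constants. Since $Z\ge4$, we have $N\le3\log_2Z=3(K+\log_2n)$. Also $N\le1+3Z/e\le3Z/2$ and $2^K\le Z/2$, so $2^KN\le 3Z^2/4\le Z^2-1/Z$.\qed
\end{proof}

\subsection{Upper bound}
Theorem~\ref{thm:main} is tight up to a factor of $30$ in the welfare term, even for regular distributions.

\begin{theorem}\label{thm:upper}
Let $n\ge2$ and $K\ge3$, and suppose that each $\mathcal F_i$ contains all regular distributions with finite mean. For every valid mechanism $M$ there is an instance $\bm F$ of regular distributions with
\[
\REV(M,\bm F)\ <\ \min\Bigl\{\frac{5\cdot\WEL(\bm F)}{K+\log_2 n},\ 2^K\cdot\SPA(\bm F)\Bigr\}.
\]
\end{theorem}

\begin{proofsketch}
Give buyer $i$ the value $n+t_ig(q_i)$. Here $g$ is the quantile function of a very heavy-tailed Pareto distribution with mean one, and the private scales $t_i$ are independent equal-revenue variables. The shift gives $\SPA\ge n$, and the heavy tail gives $\WEL\ge0.9\sum_it_i$. A second-moment estimate then shows that the benchmark averages more than $2n$. On the other hand, the seller earns at most $n$ from the shift, and on average at most $1$ from each scale. The full proof is in Appendix~\ref{app:upper}.
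\end{proofsketch}

\section{Generalization: Multi-Unit Multi-Demand Setting}
Now $m$ identical units are for sale. Buyer $i$ values each unit at $v_i$, up to a public capacity $d_i$. An allocation is feasible if it lies in
$X=\{\bm z:\sum_iz_i\le m,\ 0\le z_i\le d_i\}$. Define
\[
W(\bm v)=\max_{\bm z\in X}\sum_jz_jv_j,\qquad W_{-i}(\bm v)=\max_{\bm z\in X}\sum_{j\ne i}z_jv_j .
\]
The VCG auction picks an allocation $\bm z^*$ attaining $W$ and charges buyer $i$ the amount $P_i=W_{-i}-\sum_{j\ne i}z_j^*v_j$. The benchmarks become $\WEL=\E[W]$ and $\VCG=\E[\sum_iP_i]$.

The \emph{Peer-Welfare mechanism} $PW_D$ of~\cite{DGLWZ} is Definition~\ref{def:pm} with VCG as the underlying auction and with
\[
w_i=\E[z_i^*v_i],\qquad s_i=\E[P_i],\qquad u_i=w_i-s_i,\qquad r_i=\E[W_{-i}].
\]
The following strengthens~\cite[Theorem~6]{DGLWZ}.

\begin{theorem}\label{thm:vcg}
Let $n\ge2$ and $K\ge1$, and let $D$ be as in the proof of Theorem~\ref{thm:main}. Then $PW_D$ is valid and, for all $\bm F\in\mathcal A^n$,
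\[
\REV(PW_D,\bm F)\ \ge\ \min\Bigl\{\frac{\WEL(\bm F)}{6(K+\log_2 n)},\ 2^K\cdot\VCG(\bm F)\Bigr\}.
\]
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:ic} applies, because VCG is truthful, $r_i$ does not depend on buyer $i$'s report, and setting a coordinate to zero keeps an allocation in $X$.

The proof of Theorem~\ref{thm:main} used only~\eqref{eq:facts}, so it suffices to verify~\eqref{eq:facts} with $\VCG$ in place of $\SPA$. Clearly $\sum_iz_i^*v_i=W$. From $\sum_{j\ne i}z_j^*v_j\le W_{-i}\le W$ we get $0\le P_i\le z_i^*v_i$. Consequently
\[
\sum_jP_j\ \le\ P_i+\sum_{j\ne i}z_j^*v_j\ =\ W_{-i}\ \le\ W.
\]
Taking expectations completes the proof.\qed
\end{proof}

\section{Conclusion}
The either-or guarantee of~\cite{DGLWZ} follows from the per-buyer inequality~\eqref{eq:key}, which needs nothing about the auction beyond~\eqref{eq:facts}. For $K\ge3$, the best achievable coefficient of $\WEL/(K+\log_2n)$ lies between $1/6$ and $5$. We have chosen parameters for ease of checking and have not optimized either constant.

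\begin{thebibliography}{9}

\bibitem{DGLWZ}
X.~Deng, Y.~Guan, N.~Li, Z.~Wang, and J.~Zhang.
Ex-ante truthful distribution-reporting mechanisms.
arXiv:2507.04030, 2025.

\bibitem{GPT}
Y.~Giannakopoulos, D.~Po\c{c}as, and A.~Tsigonias-Dimitriadis.
Robust revenue maximization under minimal statistical information.
arXiv:1907.04220, 2019.

\bibitem{GHKSW}
A.~V. Goldberg, J.~D. Hartline, A.~R. Karlin, M.~Saks, and A.~Wright.
Competitive auctions.
\emph{Games and Economic Behavior}, 55(2):242--269, 2006.

\bibitem{GMWW}
G.~Guruganesh, A.~Mehta, D.~Wang, and K.~Wang.
Prior-independent auctions for heterogeneous bidders.
In \emph{SODA}, 2024. arXiv:2207.09429.

\bibitem{MV}
S.~Micali and P.~Valiant.
Resilient mechanisms for truly combinatorial auctions.
Technical Report MIT-CSAIL-TR-2008-067, 2008.

\bibitem{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

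\bibitem{SJTB}
B.~Sun, H.~Nekouyan Jazi, X.~Tan, and R.~Boutaba.
Static pricing for online selection problem and its variants.
arXiv:2410.07378, 2024.

\bibitem{TangZeng}
P.~Tang and Y.~Zeng.
The price of prior dependence in auctions.
In \emph{EC}, 2018.

\end{thebibliography}

\appendix

\section{Missing Proofs in Section~\ref{sec:main}}\label{app:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}
We draw a random instance from a finite set in Step (A). We show that the benchmark averages more than $2n$ in Step (B), and that the revenue averages at most $2n$ in Step (C). Some instance in the set then satisfies the theorem.

\medskip\noindent\textbf{Step (A).}
Put $Z=n2^K\ge16$, $H=\lfloor Z\rfloor$ and $\eta=1/(10n)$. Let $g(q)=\eta q^{\eta-1}$, so that
\[
\int_0^1g(q)\,dq=1,\qquad\int_0^1q\,g(q)\,dq\le\eta .
\]
For $t\in\{1,\dots,H\}$, let $F^t$ have quantile function $n+t\,g(q)$. This is a shifted Pareto distribution with mean $n+t$. Its virtual value at $v$ is $n+\eta(v-n)$, so it is regular.

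Draw $t_1,\dots,t_n$ independently with $\Pr[t_i\ge k]=1/k$ for $1\le k\le H$, and set $F_i=F^{t_i}$. Then
\[
\mu:=\E[t_i]=\sum_{k=1}^H\frac1k\ \ge\ \max\{3,\ln Z\},\qquad
\E[t_i^2]=\sum_{k=1}^H\frac{2k-1}{k}\ \le\ 2Z .
\]
The bounds on $\mu$ follow from $H\ge16$ and $\mu\ge\ln(H+1)$.

\medskip\noindent\textbf{Step (B).}
All values are at least $n$, so $2^K\,\SPA\ge Z$. Giving the item to the buyer with the smallest quantile, and using $(1-q)^{n-1}\ge1-nq$, we get
\[
\WEL\ \ge\ \sum_it_i\int_0^1g(q)(1-q)^{n-1}\,dq\ \ge\ (1-n\eta)\sum_it_i\ =\ 0.9\sum_it_i .
\]
Since $K+\log_2n=\log_2Z\le\mu/\ln2$ and $4.5\ln2>3$, the benchmark in the theorem is at least $\min\{Y,Z\}$, where $Y=\frac3\mu\sum_it_i$.

We have $\E[Y]=3n$ and $\operatorname{Var}[Y]\le18nZ/\mu^2\le2nZ$. Moreover $Y-Y^2/(4Z)\le\min\{Y,Z\}$, because $Y^2\ge0$ and $(Y-2Z)^2\ge0$. Hence
\[
\E[\min\{Y,Z\}]\ \ge\ 3n-\frac{9n^2+2nZ}{4Z}\ \ge\ \Bigl(3-\frac9{32}-\frac12\Bigr)n\ >\ 2n .
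\]

\medskip\noindent\textbf{Step (C).}
Call $p_i-n\E[x_i]$ the \emph{net payment} of buyer $i$, where the expectation is over the bids. By feasibility, the revenue is at most $n$ plus the sum of the net payments. It therefore suffices to show that each net payment averages at most $1$. This is a discrete form of Myerson's single-buyer bound~\cite{Myerson}, which we prove directly.

Fix $i$ and $\bm t_{-i}$. When buyer $i$ reports $F^k$, let $\pi_k$ be her net payment, and let $y_k=\E[g(q_i)\,x_i]\le1$. If her true distribution is $F^t$, this report gives her utility $ty_k-\pi_k$. Write $V_k=ky_k-\pi_k$. By IR, $V_1\ge0$. By IC, $V_{k+1}\ge V_k+y_k$ for $k<H$, and so
\[
\pi_k\ =\ ky_k-V_k\ \le\ kV_{k+1}-(k+1)V_k .
\]
The average over $t_i$ now telescopes:
\[
\sum_{k<H}\frac{\pi_k}{k(k+1)}+\frac{\pi_H}{H}
\ \le\ \sum_{k<H}\Bigl(\frac{V_{k+1}}{k+1}-\frac{V_k}{k}\Bigr)+y_H-\frac{V_H}{H}
\ =\ y_H-V_1\ \le\ 1 .
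\]
Averaging over $\bm t_{-i}$ and summing over $i$ gives $\E[\REV(M,\bm F)]\le2n$.\qed
\end{proof}

\end{document}
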